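\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title[Similar triangles without parallelograms]{Maximising the number of similar triangles in a parallelogram-free set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite set in the plane is parallelogram-free if it contains neither three collinear points nor the four vertices of a parallelogram. \'Abrego and Fern\'andez-Merchant showed that the largest number of similar copies of a given triangle in such a set of $n$ points is at least of order $n\log n$ and at most of order $n^{3/2}$.

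We prove that the true order is $n^{3/2}$, for every triangle. This remains so if we also forbid four points on a circle.

The main step is an explicit construction of three Sidon sets of size $n$, in a finite abelian group, with $(1+o(1))n^{3/2}$ solutions to $x_1+x_2+x_3=0$. This is asymptotically the largest number possible.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a triangle $\Delta$, with non-collinear vertices $p_1,p_2,p_3\in\C$. We study how many similar copies of $\Delta$ a set of points can contain when it has no lines of three points and no parallelograms.

\begin{definition}
A finite set $S\subseteq\C$ is \emph{parallelogram-free} if no three of its points are collinear and no four are the vertices of a parallelogram. Write $F_\Delta(n)$ for the largest number of subsets similar to $\Delta$ in a parallelogram-free set of $n$ points.
\end{definition}

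Two vertices of a copy of $\Delta$ leave only boundedly many choices for the third, so any $n$ points span $O(n^2)$ copies. Elekes and Erd\H{o}s \cite{EE} showed that, for unrestricted sets, this order is attained for every triangle. Laczkovich and Ruzsa \cite{LR} characterised the larger patterns for which it is attained. The sets involved are highly structured: \'Abrego, Elekes and Fern\'andez-Merchant \cite{AEF} proved that a large set with quadratically many copies must contain many collinear points.

This led \'Abrego and Fern\'andez-Merchant \cite{AF} to consider sets in general position. They introduced the quantity $F_\Delta(n)$, together with its analogue for larger patterns, and proved that
\begin{equation}\label{eqn:known}
n\log n\ll F_\Delta(n)\ll n^{3/2}.
\end{equation}
As far as we know, the order of $F_\Delta(n)$ has remained open.

The question is one about a linear equation. Set $\alpha_1=p_2-p_3$, $\alpha_2=p_3-p_1$ and $\alpha_3=p_1-p_2$. The solutions of
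\begin{equation}\label{eqn:triangle}
\alpha_1z_1+\alpha_2z_2+\alpha_3z_3=0
\end{equation}
are exactly the triples $z_i=\lambda p_i+\mu$ with $\lambda,\mu\in\C$. Hence the non-constant solutions are the directly similar copies of $\Delta$. Since $\Delta$ is non-degenerate, $\alpha_i/\alpha_j$ is not real when $i\neq j$.

A subset $X$ of an abelian group is a \emph{Sidon set} if $x+x'=x''+x'''$, with all four terms in $X$, forces $\{x,x'\}=\{x'',x'''\}$ as multisets. Every parallelogram-free set is a Sidon set. Let $T(X_1,X_2,X_3)$ denote the number of solutions to $x_1+x_2+x_3=0$ with $x_i\in X_i$. The upper bound in (\ref{eqn:known}) is then a standard application of Cauchy--Schwarz (compare \cite[Lemma 2.3]{Aaronson}), which we include for completeness.

\begin{proposition}\label{prop:upper}
If $X_1,X_2,X_3$ are Sidon sets of size at most $n$, then $T(X_1,X_2,X_3)\leq n^{3/2}+n$. Consequently $F_\Delta(n)\leq 2n^{3/2}+2n$.
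\end{proposition}

\begin{proof}
For $z\in X_3$, let $r(z)$ count the pairs $(x,y)\in X_1\times X_2$ with $x+y=-z$. Two different pairs $(x,y)$ and $(x',y')$ with the same sum satisfy $y'-y=x-x'\neq0$. As $X_2$ is a Sidon set, they are determined by $x$ and $x'$. Thus $\sum_z r(z)(r(z)-1)\leq n^2$. Writing $T=\sum_z r(z)$, we obtain
\[
T^2\leq n\sum_z r(z)^2\leq n^3+nT,
\]
which gives the first bound. For the second, take $X_i=\alpha_i\cdot S$, and then do the same for the mirror image of $\Delta$.
\end{proof}

Our main theorem says that it is the upper bound in (\ref{eqn:known}) which gives the right order.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for every triangle $\Delta$ and every $n\geq3$, some parallelogram-free set of $n$ points contains at least $cn^{3/2}$ similar copies of $\Delta$. The set can be chosen to have no four points on a circle. In particular, $F_\Delta(n)=\Theta(n^{3/2})$.
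\end{theorem}

The construction rests on the fact that the first bound in Proposition \ref{prop:upper} is asymptotically sharp.

\begin{theorem}\label{thm:group}
For every odd prime $q$, the group $(\Z/(q-1)\Z)^5$ contains Sidon sets $X_1,X_2,X_3$, each of size at most $q^2$, with
\[
T(X_1,X_2,X_3)\geq q^3-O(q^2).
\]
\end{theorem}

The closest earlier construction that we know of is due to Coulter, Matthews and Timmons \cite{CMT}, in their work on a problem of Fischer and Matou\v{s}ek \cite{FM}. It uses planar polynomials, and amounts to three Sidon sets of size $n$ with about $n^{4/3}$ solutions. Their problem also requires the ambient group to have order about $n^2$, whereas ours has order about $n^{5/2}$, so Theorem \ref{thm:group} does not bear on it directly.

The paper is organised as follows. Section \ref{sec:lemmas} constructs the three Sidon sets and proves Theorem \ref{thm:group}. Section \ref{sec:proof} moves them into the plane and proves Theorem \ref{thm:main}. Section \ref{sec:other} treats Sidon sets of integers, and equations other than (\ref{eqn:triangle}).

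Theorem \ref{thm:main} shows that the upper bound $O(n^{3/2})$ of \cite{AF} cannot be improved for patterns in general. We do not determine the order for any pattern with four or more points.

\subsection*{Notation}

We write $\alpha\cdot S$ for $\{\alpha z:z\in S\}$, and $f\ll g$ or $g\gg f$ for $f=O(g)$. All implied constants are absolute. For $\theta\in\R/\Z$, we let $\{\theta\}$ be its representative in $[0,1)$ and $\|\theta\|$ its distance from $0$. In Section \ref{sec:lemmas}, the index $i\in\{1,2,3\}$ is read modulo $3$.

\section{Lemmas on Sidon Sets}\label{sec:lemmas}

Throughout this section, $q$ is an odd prime. For a triple $a=(a_1,a_2,a_3)\in\F_q^3$, we use the corresponding capital letter for the sums of pairs:
\[
A_i=a_{i+1}+a_{i+2},\qquad\text{so that}\qquad 2a_i=A_{i+1}+A_{i+2}-A_i.
\]
The same convention applies to triples $b$ and $c$. Let $U$ be the set of points $a$ of the projective plane over $\F_q$ at which all six of the $a_i$ and $A_i$ are nonzero. This is the complement of six lines, so
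\begin{equation}\label{eqn:size}
q^2-5q-5\leq|U|\leq q^2.
\end{equation}
For $a\in U$, put $s_i(a)=a_i/a_{i+1}$. Then $1+s_i(a)=A_{i+2}/a_{i+1}$ is nonzero, and we may define
\[
w(a)=(s_1,\,s_2,\,s_3,\,1+s_1,\,1+s_2,\,1+s_3)\in(\F_q^*)^6.
\]
Since $s_1s_2s_3=1$, any two of the $s_i(a)$ determine the point $a$.

Our first lemma builds on the classical fact that the pairs $(s,1+s)$ form a multiplicative Sidon set (see, for instance, \cite{Cilleruelo}).

\begin{lemma}\label{lem:sidon}
If $a,a',a'',a'''\in U$ satisfy $w(a)w(a')=w(a'')w(a''')$, then $\{a,a'\}=\{a'',a'''\}$ as multisets.
\end{lemma}

\begin{proof}
The products $ss'$ and $(1+s)(1+s')$ determine $s+s'$, and hence the multiset $\{s,s'\}$. So $s_i(a'')\in\{s_i(a),s_i(a')\}$ for each of the three values of $i$. It follows that $a''$ shares two of its three ratios with one of $a$ and $a'$, and so equals that point. Cancelling it gives the result.
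\end{proof}

The next lemma will be used to remove collinear triples.

\begin{lemma}\label{lem:ratio}
Let $m$ and $m'$ be coprime positive integers, and let $H=m+m'$. At most $(H+1)^2q^2$ triples $(a,a',a'')\in U^3$ satisfy
\[
w(a)^mw(a')^{m'}=w(a'')^H.
\]
\end{lemma}

\begin{proof}
A point of $U$ is determined by $s_1$ and $s_2$. It is therefore enough to show that at most $(H+1)q$ triples $(s,s',t)\in(\F_q^*)^3$ satisfy
\[
s^m(s')^{m'}=t^H\qquad\text{and}\qquad(1+s)^m(1+s')^{m'}=(1+t)^H.
\]
Choose integers $e$ and $e'$ with $em'+e'm=1$, and set $\lambda=(s/t)^e(s'/t)^{-e'}$. The first equation gives $s=\lambda^{m'}t$ and $s'=\lambda^{-m}t$. The second then reads
\[
(1+\lambda^{m'}t)^m(1+\lambda^{-m}t)^{m'}=(1+t)^H.
\]
If the two sides are the same polynomial in $t$, then comparing roots gives $\lambda^m=\lambda^{m'}=1$, and so $\lambda=1$. Thus each $\lambda\neq1$ allows at most $H$ values of $t$, and $\lambda=1$ allows at most $q$.
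\end{proof}

The solutions to $x_1+x_2+x_3=0$ will all come from the following identity.

\begin{lemma}\label{lem:identity}
Suppose that $a,c\in\F_q^3$ satisfy
\begin{equation}\label{eqn:incidence}
a_1C_1+a_2C_2+a_3C_3=0,
\end{equation}
and define $b_i=A_iC_{i+1}C_{i+2}$. Then $B_i=2a_ic_iC_i$ for each $i$.
\end{lemma}

\begin{proof}
By symmetry we may take $i=1$. We have
\begin{align*}
b_2+b_3&=C_1\big((a_3+a_1)C_3+(a_1+a_2)C_2\big)\\
&=C_1\big(a_1(C_2+C_3)-a_1C_1\big)\\
&=2a_1c_1C_1,
\end{align*}
where the second line uses (\ref{eqn:incidence}).
\end{proof}

\begin{remark*}
The identity comes from a classical source, although we use nothing from that theory. The lines on a smooth cubic threefold form a surface. Its triples of coplanar lines form a three-dimensional family, and have constant sum in a five-dimensional abelian variety. These are the webs of maximal rank of Blaschke and Walberer \cite{BW}. That surface is not itself a Sidon set. Lemma \ref{lem:identity} was found by passing to a singular cubic, for which the group becomes a torus and the surface breaks into pieces.
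\end{remark*}

We can now prove Theorem \ref{thm:group}, in a more detailed form.

\begin{proposition}\label{prop:sets}
Let $q\geq7$. In a group $G\cong(\Z/(q-1)\Z)^5$ there are sets $X_1,X_2,X_3$ of size at most $q^2$, and a family $\cT$ of solutions to $x_1+x_2+x_3=0$ with $x_j\in X_j$, with the following properties.
\begin{enumerate}
\item \textup{(No parallelograms)} Each $X_j$ is a Sidon set.
\item \textup{(Few triples in a given ratio)} If $m,m'$ are coprime positive integers and $H=m+m'$, then each $X_j$ contains at most $(H+1)^2q^2$ solutions to $mu+m'u'=Hu''$.
\item \textup{(Many solutions)} $|\cT|\geq(q^2-5q-5)(q-5)$.
\item \textup{(Bounded degrees)} Each element of $X_j$ is the $j$th entry of at most $2q+1$ members of $\cT$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G$ be the quotient of $(\F_q^*)^6$ by the scalars. In this proof we write $G$ multiplicatively, and denote its elements by $[g_1:g_2:g_3:h_1:h_2:h_3]$. Define three maps from $U$ to $G$ by
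\begin{align*}
x(a)&=[A_1:A_2:A_3:a_1:a_2:a_3],\\
y(b)&=[b_1:b_2:b_3:B_1:B_2:B_3],\\
z(c)&=[C_2C_3:C_3C_1:C_1C_2:2c_1C_1:2c_2C_2:2c_3C_3].
\end{align*}
Set $X_1=x(U)$, $X_2=z(U)$ and $X_3=\{y(b)^{-1}:b\in U\}$.

In each case, the coordinates of $w$ can be recovered from those of the image point:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 & x & y & z\\ \hline
s_i & h_i/h_{i+1} & g_i/g_{i+1} & g_ih_i/(g_{i+1}h_{i+1})\\
1+s_i & g_{i+2}/h_{i+1} & h_{i+2}/g_{i+1} & 2g_i/h_{i+1}
\end{array}
\]
Every entry of this table is a constant multiple of a homomorphism from $G$ to $\F_q^*$. Hence the three maps are injective. Moreover, any multiplicative relation between elements of $X_j$ whose exponents sum to zero implies the same relation between the corresponding values of $w$. Properties (1) and (2) now follow from Lemmas \ref{lem:sidon} and \ref{lem:ratio}.

Suppose that $a,c\in U$ satisfy (\ref{eqn:incidence}), and let $b$ be as in Lemma \ref{lem:identity}. That lemma shows that $b\in U$ and that
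\[
x(a)\,z(c)=y(b).
\]
Let $\cT$ consist of the triples $(x(a),z(c),y(b)^{-1})$ obtained in this way.

For fixed $c\in U$, equation (\ref{eqn:incidence}) describes a line of points $a$. All three of its coefficients are nonzero, so it is not one of the six lines that we removed. It therefore contains at least $q-5$ points of $U$. Together with (\ref{eqn:size}), this gives (3).

It remains to check (4). If one of $a$ and $c$ is fixed, then (\ref{eqn:incidence}) confines the other to a line, which has $q+1$ points. If $b$ is fixed, then $(A_1,A_2,A_3)$ is proportional to $(b_1C_1,b_2C_2,b_3C_3)$. So $c$ determines $a$, and (\ref{eqn:incidence}) becomes
\[
\sum_i C_i\,(b_{i+1}C_{i+1}+b_{i+2}C_{i+2}-b_iC_i)=0.
\]
The coefficient of $C_1^2$ is $-b_1\neq0$. This equation therefore defines a conic, possibly degenerate, which has at most $2q+1$ points.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

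We proceed in three steps. First we lift the sets of Proposition \ref{prop:sets} to $\Q^{10}$, in a way that creates few collinear triples. Next we delete those triples. Finally we combine the three sets into one, and project it to the plane.

Let $q$ be a large prime, and let $G$, $X_j$ and $\cT$ be as in Proposition \ref{prop:sets}, with $G$ written additively. Fix characters $\chi_1,\dots,\chi_5:G\to\R/\Z$ which separate the points of $G$. Given five further characters $\chi_6,\dots,\chi_{10}$, define
\[
L:G\to\Q^{10},\qquad L(g)=(\{\chi_1(g)\},\dots,\{\chi_{10}(g)\}).
\]
Reduced modulo $\Z^{10}$, this is an injective homomorphism. So any integer linear relation between values of $L$ also holds in $G$. In particular, each $L(X_j)$ is a Sidon set.

\begin{lemma}\label{lem:lift}
The characters $\chi_6,\dots,\chi_{10}$ can be chosen so that each of the sets $L(X_j)$ contains $O(q^2)$ collinear triples of distinct points.
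\end{lemma}

\begin{proof}
Choose the five characters uniformly and independently at random. Suppose that $L(u)$, $L(u')$ and $L(u'')$ are distinct and collinear, with $L(u'')$ in the middle. These points are rational, so
\begin{equation}\label{eqn:collinear}
mL(u)+m'L(u')=HL(u'')
\end{equation}
for some coprime positive integers $m$ and $m'$, where $H=m+m'$. It follows that $mu+m'u'=Hu''$ in $G$.

Now fix $m$, $m'$ and distinct $u,u',u''\in X_j$ satisfying this last equation. We claim that (\ref{eqn:collinear}) holds with probability at most $(3/H)^5$. Choose integers $e$ and $e'$ with $em'+e'm=1$, and set
\[
\delta=e(u''-u)+e'(u'-u'')\in G.
\]
This element does not depend on the characters.

Suppose that (\ref{eqn:collinear}) holds, and let $v=(L(u')-L(u))/H$. Then $L(u'')-L(u)=m'v$ and $L(u')-L(u'')=mv$, so $v_k\equiv\chi_k(\delta)\pmod 1$ for each $k$. Also $v\neq0$, and $|v_k|<1/H$ for each $k$. Thus $\|\chi_k(\delta)\|<1/H$ for every $k$, and $\chi_k(\delta)\neq0$ for some $k$. This is impossible unless the order $d$ of $\delta$ exceeds $H$.

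If $d>H$, then for a random character $\chi$ the value $\chi(\delta)$ is uniformly distributed on the multiples of $1/d$. It satisfies $\|\chi(\delta)\|<1/H$ with probability at most $2/H+1/d\leq3/H$. This proves the claim.

There are fewer than $H$ pairs $(m,m')$ with a given sum $H$. By property (2), the expected number of collinear triples in the three sets together is at most
\[
3\sum_{H\geq2}H\cdot(H+1)^2q^2\cdot(3/H)^5\ll q^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:rational}
For all sufficiently large $n$, there are Sidon sets $Y_1,Y_2,Y_3\subseteq\Q^{10}$, each of size at most $n/3$ and each without three collinear points, such that $T(Y_1,Y_2,Y_3)\gg n^{3/2}$.
\end{lemma}

\begin{proof}
By Bertrand's postulate, we may take the prime $q$ to lie between $\frac12\sqrt{n/3}$ and $\sqrt{n/3}$. Choose $L$ as in Lemma \ref{lem:lift}.

For each $(x_1,x_2,x_3)\in\cT$, the vector $L(x_1)+L(x_2)+L(x_3)$ lies in $\{0,1,2\}^{10}$. So it takes a single value $f$ on at least $3^{-10}|\cT|$ members of $\cT$. Put
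\[
Y_1'=L(X_1),\qquad Y_2'=L(X_2),\qquad Y_3'=L(X_3)-f,
\]
and treat these as three disjoint sets of points. By properties (3) and (4), we have a family $\cT'$ of at least $c_1q^3$ zero-sum triples in $Y_1'\times Y_2'\times Y_3'$, with each point in at most $2q+1$ of them. The sets $Y_j'$ contain at most $c_2q^2$ collinear triples between them. Here $c_1$ and $c_2$ are positive absolute constants.

Select each point independently with probability $\eta$. Then discard every point that belongs to a collinear triple in its own set $Y_j'$ all of whose points were selected. Let $Y_j$ be what remains of $Y_j'$. These are Sidon sets with no three points collinear.

A member of $\cT'$ is selected with probability $\eta^3$. It is then lost only if it meets a selected collinear triple. There are at most $3c_2q^2(2q+1)$ pairs consisting of a member of $\cT'$ and a collinear triple meeting it, and each such pair involves exactly five points. The expected number of members of $\cT'$ that survive is therefore at least
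\[
\eta^3c_1q^3-\eta^5\cdot3c_2q^2(2q+1).
\]
This is $\gg q^3\gg n^{3/2}$ when $\eta$ is a small enough absolute constant.
\end{proof}

To turn three sets into one, we divide $Y_j$ by the coefficient $\alpha_j$, as in \cite[Proposition 1.2]{Aaronson}. We also add two coordinates which keep the three pieces apart. Let $o_1=(1,0)$, $o_2=(0,1)$ and $o_3=(-1,-1)$, and define
\begin{equation}\label{eqn:Q}
Q_j=\{\alpha_j^{-1}(o_j,y):y\in Y_j\}\subseteq\C^{12},\qquad Q=Q_1\cup Q_2\cup Q_3.
\end{equation}
The $o_j$ sum to zero. So every zero-sum triple in $Y_1\times Y_2\times Y_3$ gives points $P_j\in Q_j$ with
\begin{equation}\label{eqn:upstairs}
\alpha_1P_1+\alpha_2P_2+\alpha_3P_3=0.
\end{equation}

\begin{lemma}\label{lem:upstairs}
Let $\alpha_1,\alpha_2,\alpha_3$ be any nonzero complex numbers.
\begin{enumerate}
\item If $\alpha_i/\alpha_j\notin\Q$ for all $i\neq j$, then the $Q_j$ are disjoint and $Q$ is a Sidon set.
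\item If $\alpha_i/\alpha_j\notin\R$ for all $i\neq j$, then no three points of $Q$ lie on a real line, and no four lie on a complex line.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the first two coordinates of a point its \emph{tag}, so that every point of $Q_j$ has tag $t_j=o_j/\alpha_j$. The second coordinates of $t_1-t_2$ and $t_1-t_3$ are $-1/\alpha_2$ and $1/\alpha_3$. Hence the three tags are affinely independent over $\Q$ in case (1), and over $\R$ in case (2). In particular they are distinct.

For (1), suppose that $P+P'=P''+P'''$ with all four points in $Q$. By the independence of the tags, we may relabel so that $P,P''\in Q_i$ and $P',P'''\in Q_j$. If $i=j$, the relation is trivial because $Y_i$ is a Sidon set. If $i\neq j$, then
\[
\alpha_i^{-1}(y-y'')=\alpha_j^{-1}(y'''-y')
\]
for the corresponding vectors in $\Q^{10}$. Since $\alpha_i/\alpha_j$ is irrational, both sides vanish, and the relation is again trivial.

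For (2), the tag is constant along a complex line through two points of the same set $Q_j$. Such a line meets $Q$ only in $Q_j$. It cannot contain a third point of $Q_j$, since real vectors that are collinear over $\C$ are collinear over $\R$, and $Y_j$ has no collinear triple. So a complex line contains at most three points of $Q$, and if it contains three then they have three different tags. Those tags do not lie on a real line, and so neither do the points.
\end{proof}

\begin{lemma}\label{lem:project}
Suppose that $Q\subseteq\C^{12}$ is a finite Sidon set, with no three points on a real line and no four on a complex line. Then there is a $\C$-linear map $\xi:\C^{12}\to\C$, injective on $Q$, such that $\xi(Q)$ is parallelogram-free and has no four points on a circle.
\end{lemma}

\begin{proof}
There are finitely many degeneracies to avoid, and each forces a real polynomial in the real and imaginary parts of the coefficients of $\xi$ to vanish. It suffices to check that none of these polynomials is identically zero.

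\emph{Coincidences and parallelograms.} Each of these forces $\xi$ to vanish on a vector $P-P'$ or $P+P'-P''-P'''$. That vector is nonzero, because $Q$ is a Sidon set.

\emph{Collinear triples.} For distinct $P,P',P''\in Q$, the vectors $v=P'-P$ and $v'=P''-P$ are independent over $\R$. If they are independent over $\C$, then some $\xi$ sends them to $1$ and $\sqrt{-1}$. Otherwise $v'=\lambda v$ with $\lambda\notin\R$, and any $\xi$ with $\xi(v)\neq0$ sends them to vectors independent over $\R$.

\emph{Four points on a circle.} If the images of distinct points $P_1,\dots,P_4\in Q$ lie on a circle, then the cross-ratio
\[
\frac{\xi(P_1-P_2)\,\xi(P_3-P_4)}{\xi(P_1-P_3)\,\xi(P_2-P_4)}
\]
is real. This is a rational function of $\xi$, so it takes non-real values unless it is constant. If it is constant, then by unique factorisation the linear forms in the numerator are proportional to those in the denominator, in one of the two possible orders. In the first, $P_1$ and $P_4$ lie on the complex line through $P_2$ and $P_3$. In the second, $P_2$ and $P_3$ lie on the complex line through $P_1$ and $P_4$. Both are excluded by hypothesis.
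\end{proof}

We now complete the proof of Theorem \ref{thm:main}. Let $n$ be large, let $\alpha_1,\alpha_2,\alpha_3$ be the coefficients in (\ref{eqn:triangle}), and form $Q$ from the sets of Lemma \ref{lem:rational}. By Lemmas \ref{lem:upstairs} and \ref{lem:project}, there is a map $\xi$ for which $S=\xi(Q)$ is a parallelogram-free set of at most $n$ points, with no four on a circle.

Applying $\xi$ to (\ref{eqn:upstairs}) turns each zero-sum triple in $Y_1\times Y_2\times Y_3$ into a solution of (\ref{eqn:triangle}) in three distinct points of $S$, that is, into a similar copy of $\Delta$. Different triples give different copies, since the sets $\xi(Q_j)$ are disjoint. Thus $S$ contains $\gg n^{3/2}$ copies of $\Delta$.

To reach exactly $n$ points, add points one at a time. Each new point only has to avoid finitely many points, lines and circles. For bounded $n$, start from a single copy of $\Delta$ and add points in the same way. The upper bound on $F_\Delta(n)$ is Proposition \ref{prop:upper}. \qed

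\section{Other equations}\label{sec:other}

The last step of the proof used little about the coefficients of (\ref{eqn:triangle}). Without the condition on collinear points, the same sets determine the maximum number of solutions for a wider class of equations.

\begin{theorem}\label{thm:other}
Let $n$ be sufficiently large.
\begin{enumerate}
\item The maximum of $T(X_1,X_2,X_3)$, over Sidon sets $X_j$ of at most $n$ integers, is $\Theta(n^{3/2})$.
\item Let $K$ be $\R$ or $\C$, and let $\alpha_1,\alpha_2,\alpha_3\in K$ be nonzero, with $\alpha_i/\alpha_j\notin\Q$ for all $i\neq j$. The maximum number of solutions to $\alpha_1z_1+\alpha_2z_2+\alpha_3z_3=0$ in a Sidon set of at most $n$ elements of $K$ is $\Theta(n^{3/2})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both upper bounds follow from Proposition \ref{prop:upper}. For the lower bounds, take $Y_1,Y_2,Y_3$ from Lemma \ref{lem:rational}.

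For (1), choose a $\Q$-linear map $\Q^{10}\to\Q$ which vanishes on none of the finitely many nonzero vectors $y+y'-y''-y'''$ formed within one of the $Y_j$. It maps each $Y_j$ injectively onto a Sidon set, and it preserves zero sums. Now clear denominators.

For (2), the set $Q$ in (\ref{eqn:Q}) lies in $K^{12}$, and it is a Sidon set by Lemma \ref{lem:upstairs}(1). As before, a generic $K$-linear map $K^{12}\to K$ sends it injectively onto a Sidon set, and preserves the relations (\ref{eqn:upstairs}).
\end{proof}

\begin{remark*}
Part (2) needs some hypothesis on the ratios. If $\alpha_1=\pm\alpha_2$, then a Sidon set of size $n$ contains at most $2n$ solutions, because each sum has at most two ordered representations and each nonzero difference has at most one. Our argument does not decide what happens for the other rational ratios.
\end{remark*}

\begin{thebibliography}{10}

\bibitem{Aaronson}
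J.~Aaronson.
Maximising the number of solutions to a linear equation in a set of integers.
\emph{Bull. Lond. Math. Soc.}, 51, 2019. arXiv:1801.07135.

\bibitem{AEF}
B.~M. \'Abrego, G.~Elekes and S.~Fern\'andez-Merchant.
Structural results for planar sets with many similar subsets.
\emph{Combinatorica}, 24:541--554, 2004.

\bibitem{AF}
B.~M. \'Abrego and S.~Fern\'andez-Merchant.
Point-sets in general position with many similar copies of a pattern.
\emph{Geombinatorics}, 19, 2010.

\bibitem{BW}
W.~Blaschke and P.~Walberer.
Die Kurven-3-Gewebe h\"ochsten Ranges im $R_3$.
\emph{Abh. Math. Sem. Univ. Hamburg}, 10, 1934.

\bibitem{Cilleruelo}
J.~Cilleruelo.
Combinatorial problems in finite fields and Sidon sets.
\emph{Combinatorica}, 32:497--511, 2012.

\bibitem{CMT}
R.~S. Coulter, R.~W. Matthews and C.~Timmons.
Planar polynomials and an extremal problem of Fischer and Matou\v{s}ek.
\emph{J. Combin. Theory Ser. B}, 128:96--103, 2018.

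\bibitem{EE}
G.~Elekes and P.~Erd\H{o}s.
Similar configurations and pseudo grids.
In \emph{Intuitive Geometry (Szeged, 1991)}, Colloq. Math. Soc. J\'anos Bolyai 63, pages 85--104. North-Holland, 1994.

\bibitem{FM}
P.~Fischer and J.~Matou\v{s}ek.
A lower bound for families of Natarajan dimension $d$.
\emph{J. Combin. Theory Ser. A}, 95:189--195, 2001.

\bibitem{LR}
M.~Laczkovich and I.~Z. Ruzsa.
The number of homothetic subsets.
In \emph{The Mathematics of Paul Erd\H{o}s II}, pages 294--302. Springer, 1997.

\end{thebibliography}

\end{document}
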